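\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\zxz}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
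\newtheorem{example}[theo]{Example}

\title[Restricted Eisenstein series with arbitrary ramification]{Cuspidal part of a restricted Eisenstein series with arbitrary ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\E$ be a quadratic algebra over a number field $\F$. Hu expressed the integral of a cusp form on $\GL_2$ over $\F$ against an Eisenstein series over $\E$ in terms of $L$-functions, up to ramified local factors which have been known in special cases. We remove every restriction on the ramification, include the archimedean places, and allow any quaternion algebra containing $\E$. We show that all the local factors can be made equal to $1$, and we find the least order of the integral at every point of the complex plane. For the matrix algebra we determine exactly which functions occur as a local factor at a finite place. One consequence is Jacquet's nonvanishing criterion for these Eisenstein series.
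\end{abstract}
\maketitle

\section{Introduction}

We study the pairing of a cusp form with an Eisenstein series defined over a quadratic extension. Let $\F$ be a number field with adele ring $\A$, let $\E$ be a quadratic \'etale algebra over $\F$, and let $\B$ be a quaternion algebra containing $\E$. Put $G=\B^*$ and $T=\E^*$, and let $Z$ be the center of $G$. We identify the left $\E$-module $\B$ with the row vectors $\E^2$. Right multiplication then embeds $G$ in $\GL_2(\E)$, and the reduced norm becomes $\det$. The basic example, with $D$ an integer of $\F$, is
\begin{equation}\label{basic}
\B=M_2(\F),\qquad \E=\F[\sqrt D],\qquad a+b\sqrt D=\zxz{a}{b}{bD}{a},\qquad x\mapsto(\sqrt D,1)x\in\E^2.
\end{equation}
Here the embedding is the inclusion $\GL_2(\F)\subset\GL_2(\E)$.

Let $\pi$ be an infinite-dimensional cuspidal automorphic representation of $G(\A)$, with central character $w_\pi$ and contragredient $\hat\pi$. Let $\chi_1,\chi_2$ be Hecke characters of $\E$, not necessarily unitary, with $w_\pi\cdot(\chi_1\chi_2)|_{\A^*}=1$. A section $\Phi_s$ satisfies
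$$\Phi_s\left(\zxz{a}{b}{0}{d}h\right)=\chi_1(a)\chi_2(d)|a/d|_\E^{s+1/2}\Phi_s(h)$$
and is finite under a maximal compact subgroup $K_\E$. It is \emph{standard} if $\Phi_s|_{K_\E}$ does not depend on $s$. It is \emph{holomorphic} if it is a finite combination of standard sections with entire coefficients. Let $B$ be the upper triangular subgroup of $\GL_2$. For $F\in\pi$, the integral in question is the meromorphic function
\begin{equation}
\I(E,F,s)=\int\limits_{Z(\A)G(\F)\backslash G(\A)}F(g)E(g,s)\,dg,\qquad E(g,s)=\sum_{\gamma\in B(\E)\backslash\GL_2(\E)}\Phi_s(\gamma g).
\end{equation}
Put $\chi=\chi_1/\chi_2$ and $\Omega(t)=\chi_1(\bar t)\chi_2(t)$, and define
\begin{equation}
P(F)=\int\limits_{Z(\A)T(\F)\backslash T(\A)}F(t)\Omega(t)\,dt,\qquad
R(s)=\prod_vR_v(s)=\frac{L(\pi\otimes\chi_1|_{\A^*},2s+1/2)}{L^\E(\chi,2s+1)}.
\end{equation}
All $L$-functions are complete. Those of $\pi$ are the ones attached to its Jacquet--Langlands transfer, and $\Pi$ denotes the base change of this transfer to $\E$.

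\subsection{The integral and its $L$-functions}

When $E$ is replaced by a cusp form, one obtains a triple product period. Jacquet conjectured that such a period is nonzero for some quaternion algebra exactly when a central $L$-value is nonzero. This was proved by Harris and Kudla \cite{HK}, and for general cubic algebras by Prasad and Schulze-Pillot \cite{PSP}.

Hu \cite{Hu} treated the Eisenstein series in the setting (\ref{basic}). He showed that $\I=0$ if $P=0$, and that otherwise
\begin{equation}\label{hu}
C\cdot\I(E,F,s)=\frac{L(\Pi\otimes\Omega,1/2)}{L(\eta,1)}\,R(s)\prod_{v\in S}\mathbb P_v^0(s).
\end{equation}
Here $C$ is a fixed nonzero toric period, $\eta$ is the character of $\E/\F$, and $S$ is a finite set of places. He evaluated $\mathbb P^0_v$ for chosen vectors in five non-archimedean cases, and treated a sixth case by matrix coefficients. In three of the five cases $\mathbb P^0_v$ still depends on $s$, and he raised the possibility that other sections give a better numerator.

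Keaton and Pitale \cite{KP} computed the local integrals for newforms of squarefree level and for holomorphic discrete series at a split real place. Hsieh and Yamana \cite{HY} computed the ones needed for a $p$-adic $L$-function over a real quadratic field, with tame level divisible only by split primes. Each of these evaluations is tied to a particular type of local representation.

The integral is also a low rank case of the Bessel type integrals for orthogonal groups \cite{GPSR,JZ}, whose local integrals are known to be nonzero at a given point for suitable data. Locally it defines an invariant trilinear form. The zeros of the normalized trilinear form for spherical principal series of conformal groups were found by Clerc \cite{Cl}, and non-archimedean trilinear forms on reducible principal series were studied by Loeffler \cite{Lo}.

\subsection{Main results and organization}

Assume $P\neq0$. We make no other assumption at any place. The results are collected in Theorem \ref{main}.

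Our first goal is an exact form of (\ref{hu}). For every $\lambda\in\hat\pi$ we construct a holomorphic section such that
\begin{equation}\label{exact}
\I(E,F,s)=R(s)\,\lambda(F)\qquad\text{for all }F\in\pi.
\end{equation}
In particular one section gives $\I(E,F,s)=R(s)P(F)$ on any prescribed finite-dimensional subspace of $\pi$, with no local factor left over.

Our second goal is to decide when the integral is automatically zero at a given point $s_0\in\C$. Let $n_v$ and $p_v$ be the orders of the poles at $s_0$ of $L_v(\pi\otimes\chi_1,2s+1/2)$ and $L^\E_v(\chi,2s+1)$. We prove
\begin{equation}\label{order}
\inf_{F,\Phi}\ \ord_{s_0}\I(E,F,s)=\ord_{s_0}R(s)-\sum_v(p_v-e_v).
\end{equation}
Here $\Phi$ runs over the standard sections or, equivalently, over the holomorphic ones. The numbers $e_v\in\{0,1\}$ satisfy $e_v\le p_v$ and are as follows.

\medskip
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
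\hline
Case&$v$&$\B_v$&$\E_v$&$e_v$\\ \hline
1&finite&any&any&$\min(n_v,p_v)$\\ \hline
2&real&division&$\C$&$n_v$\\ \hline
3&real&matrix algebra&$\C$&$0$\\ \hline
4&real or complex&matrix algebra&split&see Definition \ref{defe}\\ \hline
\end{tabular}
\end{center}
\medskip

For unitary $\chi$ and $\Re s_0>-1/2$ the sum in (\ref{order}) is zero. This leads to Jacquet's criterion (Corollary \ref{jacquet}). We also decide when the integral vanishes if $\Phi_{s_0}$ must lie in the generic subrepresentation at given places, as it does for holomorphic Hilbert Eisenstein series.

Our third goal is to list all possible local integrals at a finite place, in the setting (\ref{basic}). Let $X=q^{-(2s+1)}$, let $Q(X)$ be the denominator of $R_v$ in lowest terms, and let $q^\delta=[O_E:O_F[\sqrt D]]$. The local integrals of one standard section against one vector form exactly the set
\begin{equation}\label{set}
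X^{-\delta}Q(X)^{-1}\C[X].
\end{equation}
So the expected numerator is always attained by a standard section.

The method is to build $\Phi_s$ from a Schwartz function on $\E^2=\B$. The local integral then becomes the toric functional applied to a Godement--Jacquet zeta operator. Such sections go back to Godement and Jacquet, and the view of $\B$ as a plane over $\E$ is familiar from \cite{Wa}. The operator gives (\ref{exact}) quickly. The remaining work is to find which of its poles are seen by standard sections, a question modelled on Piatetski-Shapiro's exceptional poles \cite{PS}.

Sections 2 and 3 contain the facts we need about zeta operators and toric periods. Section 4 gives the Euler product, and Section 5 constructs test vectors. Section 6 computes $e_v$. Section 7 proves (\ref{set}) and treats the generic subrepresentation. Section 8 draws the global conclusions. Appendix A extends (\ref{exact}) to $\GL_n$ and subfields of index $n$.

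\section{The Godement--Jacquet operator and Godement sections}

In this section and in Sections 5--7 we fix a place and drop the subscript $v$. At a finite place, $O_F$ and $O_E$ are the maximal orders of $\F$ and $\E$, $\varpi$ is a uniformizer of $\F$, $q=|\varpi|^{-1}$, and $K_\E=\GL_2(O_E)$. Let $K$ be a maximal compact subgroup of $G$. At an archimedean place we take $K\subset K_\E$. Vectors are $K$-finite unless they are called smooth. Fix a standard additive character $\psi$, unramified if the place is finite. Throughout the paper,
$$z=2s+1,\qquad z_0=2s_0+1,\qquad \sigma=\pi\otimes(\chi_1\circ\det).$$
The representation $\sigma$ acts on the space of $\pi$ and has central character $w_\sigma=\chi|_{\F^*}$.

\subsection{The zeta operator}

For $\phi$ in the Schwartz space $\cS(\B)$ put
$$\cZ(\phi,z)=\int_G\phi(g)|\det g|^z\sigma(g)\,dg,\qquad \cZ^0(\phi,z)=\frac{\cZ(\phi,z)}{L(\sigma,z-1/2)}.$$
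At a finite place let $\cS^\flat=\cS(\B)$ and $\cO=\C[q^{\pm z}]$. At an archimedean place let $\cO=\C[z]$, and let $\cS^\flat$ be the dense subspace of polynomials times the standard bi-$K$-invariant Gaussian $e^{-Q_0}$.

\begin{theo}[\cite{GJ,Ja79}]\label{GJ}
Let $\phi\in\cS^\flat$.
\begin{enumerate}
\item[(i)] The integral converges for $\Re z$ large. As $\phi$, $u\in\sigma$ and $\hat u\in\hat\sigma$ vary, the functions $\langle\cZ^0(\phi,z)u,\hat u\rangle$ span $\cO$.
\item[(ii)] Let $\hat\phi$ be the Fourier transform with respect to $\psi(\operatorname{tr}(x\bar y))$, where $\bar y$ is the main involution, and let $\sigma'=\sigma\otimes w_\sigma^{-1}$. Then $\cZ^0_{\sigma'}(\hat\phi,2-z)=\epsilon(z)\cZ^0_\sigma(\phi,z)$, where $\epsilon$ is entire, nowhere zero and independent of $\phi$.
\item[(iii)] If $\B=M_2(\F)$, $\sigma$ is unramified and $\phi$ is the characteristic function of $M_2(O_F)$, then $\cZ^0(\phi,z)=\int_{\GL_2(O_F)}\sigma(k)\,dk$.
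\end{enumerate}
\end{theo}

Part (ii) is the usual functional equation after the substitution $g\mapsto\bar g$, since $\bar g^{-1}=g/\det g$.

\begin{lem}\label{rankone}
For $w\in\sigma$ and $\hat w\in\hat\sigma$, the operator $u\mapsto\langle u,\hat w\rangle w$ is an $\cO$-linear combination of operators $\cZ^0(\phi,z)$ with $\phi\in\cS^\flat$.
\end{lem}
\begin{proof}
Each $\phi\in\cS^\flat$ is $K$-finite on both sides, so $\cZ^0(\phi,z)\in\cO\otimes\sigma\otimes\hat\sigma$. The space $\cS^\flat$ is stable under the left and right actions of $G$, or of $(\mathfrak g,K)$ in the archimedean case. Hence so is the $\cO$-span of these operators. Since $\sigma\otimes\hat\sigma$ is irreducible and has only scalar endomorphisms, the span is $\mathfrak a\otimes\sigma\otimes\hat\sigma$ for an ideal $\mathfrak a$ of $\cO$. By Theorem \ref{GJ}(i), $\mathfrak a=\cO$.
\end{proof}

\begin{lem}\label{cont}
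At an archimedean place, $\cZ^0(\phi,z)u$ is an entire function of $z$ with values in the smooth vectors, for all $\phi\in\cS(\B)$ and all smooth $u$. It is continuous in $(\phi,u)$, locally uniformly in $z$. In particular Theorem \ref{GJ}(ii) holds on $\cS(\B)$.
\end{lem}
\begin{proof}
Suppose $\B=M_2(\F)$, and realize $\sigma$ inside a principal series induced from $(\nu_1,\nu_2)$. By the Iwasawa decomposition, the value of $\cZ(\phi,z)u$ at $k\in K$ is a constant times
$$\int_Ku(k')\iiint\phi\left(k^{-1}\zxz{a}{x}{0}{d}k'\right)\nu_1(a)\nu_2(d)|ad|^{z-1/2}\,dx\,d^*a\,d^*d\,dk'.$$
The inner integral is a double Tate integral of a Schwartz function depending smoothly on $(k,k')$. So $\cZ^0(\phi,z)u$ is a meromorphic family of continuous bilinear maps. For the Hamilton quaternions the same follows by polar coordinates. The polar coefficients vanish for $\phi\in\cS^\flat$ and $K$-finite $u$ by Theorem \ref{GJ}(i), so they vanish identically by density.
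\end{proof}

\subsection{Sections attached to Schwartz functions}

For $\phi\in\cS(\B)=\cS(\E^2)$ define
\begin{equation}\label{godement}
\Phi^\phi_s(h)=\chi_1(\det h)|\det h|_\E^{z/2}\int_{\E^*}\phi((0,t)h)\chi(t)|t|_\E^z\,dt.
\end{equation}
This is a smooth vector of the induced representation. Let $\mathcal V$ be the space of restrictions of such smooth vectors to $K_\E$; it does not depend on $s$. By Tate's theory, $L^\E(\chi,z)^{-1}\Phi_s^\phi|_{K_\E}$ is an entire function with values in $\mathcal V$. So $\Phi_s^\phi/L^\E(\chi,z)$ is a holomorphic section when $\phi$ is $K_\E$-finite.

Let $U=(0,1)\GL_2(\E)\subset\B$. It consists of the vectors which are nonzero over each field factor of $\E$. For $\phi\in C_c^\infty(U)$ the integral (\ref{godement}) runs over a compact set, and $\Phi^\phi_s$ itself is entire. Put $U_0=(0,1)K_\E$.

\begin{lem}\label{lift}
Given $s_0$, there are a continuous linear map $f\mapsto\phi_f$ from $\mathcal V$ to $C_c^\infty(U)$ and an entire function $c$ with $c(s_0)\ne0$, such that $\Phi_s^{\phi_f}|_{K_\E}=c(s)f$. At a finite place, the standard sections are exactly the $\Phi^\phi$ with $\phi$ supported in $U_0$.
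\end{lem}
\begin{proof}
Write $\E^*$ as the product of its maximal compact subgroup and a group $A$, which in each field factor consists of the positive reals or of the powers of a uniformizer. Then $U=A\times U_0$. For $\rho\in C_c^\infty(A)$ put
$$\phi_f\big(a\,(0,1)k\big)=\rho(a)\chi_1(\det k)^{-1}f(k).$$
The equivariance of $f$ shows that $\phi_f$ is well defined and transforms by $\chi^{-1}$ under the compact part of $\E^*$. So the formula holds, with $c(s)$ a nonzero constant times $\int_A\rho(a)\chi(a)|a|_\E^z\,da$, and we choose $\rho$ to make $c(s_0)\neq0$. At a finite place we may take $\rho$ supported at $1$ and $c=1$. Conversely, if $\phi$ is supported in $U_0$, then (\ref{godement}) is independent of $s$ on $K_\E$.
\end{proof}

\section{Period integral and Waldspurger's theorem}

We use the following known results. Archimedean functionals are required to be continuous on the smooth vectors.

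\begin{theo}[\cite{Tu,Sa,Wa}; see also \cite{SZ,YZZ}]\label{wald}
\begin{enumerate}
\item[(i)] For each $v$, the space $\Hom_{T_v}(\pi_v\otimes\Omega_v,\C)$ has dimension at most one.
\item[(ii)] $P\ne0$ if and only if all these spaces are nonzero and $L(\Pi\otimes\Omega,1/2)\neq0$.
\item[(iii)] Start with a cuspidal representation of $\GL_2(\A)$ with central character $\Omega^{-1}|_{\A^*}$ and $L(\Pi\otimes\Omega,1/2)\ne0$. There is exactly one quaternion algebra containing $\E$ to which it transfers with all the local spaces nonzero.
\end{enumerate}
\end{theo}

For $\E=\F\oplus\F$, parts (ii) and (iii) come from Hecke's integral \cite{JL}.

Suppose $P\neq0$. Then $P(\otimes u_v)=\prod_v\ell_v(u_v)$ for nonzero local functionals $\ell_v$, almost all of which take the value $1$ on the distinguished spherical vector. Since $\chi_1(t\bar t)\Omega(t)^{-1}=\chi(t)$, we have
\begin{equation}\label{ell}
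\ell_v(\sigma_v(t)u)=\chi_v(t)\ell_v(u)\qquad(t\in T_v).
\end{equation}
The function $g\mapsto\ell_v(\sigma_v(g)u)$ has moderate growth. At an archimedean place this follows from continuity. At a finite nonsplit place, averaging over the compact group $T_v/\F_v^*$ and part (i) show that $\ell_v\in\hat\sigma_v$. At a finite split place it follows from the Iwasawa decomposition and Lemma \ref{asym}, whose proof does not use it.

\section{Global analysis}

Choose $\gamma_0\in\mathrm{SL}_2(\E)$ whose bottom row is $1\in\B$. In the setting (\ref{basic}) we take $\gamma_0=\zxz{1}{0}{\sqrt D}{1}$. For $t\in T(\A)$ the matrix $\gamma_0t\gamma_0^{-1}$ is upper triangular with diagonal $(\bar t,t)$. Hence
\begin{equation}\label{equi}
\Phi_s(\gamma_0tg)=\Omega(t)\Phi_s(\gamma_0g).
\end{equation}
On $G(\A)$ and $T(\A)$ we use product measures that give volume $1$ to almost all of the maximal compact subgroups. All quotients carry the quotient measures. For the matrix algebra the next lemma is in \cite{Hu}.

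\begin{lem}\label{unfold}
For $\Re s$ large,
$$\I(E,F,s)=\int_{T(\A)\backslash G(\A)}\Phi_s(\gamma_0g)P(\pi(g)F)\,dg,$$
and the integral converges absolutely.
\end{lem}
\begin{proof}
The series $\sum_\gamma|\Phi_s(\gamma g)|$ has moderate growth, so we may unfold. Bottom rows identify $B(\E)\backslash\GL_2(\E)$ with a set of lines $\E^*x$, $0\neq x\in\B$, on which $G(\F)$ acts by right multiplication. The invertible $x$ form one orbit, with representative $\gamma_0$ and stabilizer $T(\F)$. By (\ref{equi}) it contributes the stated integral.

If $x$ is not invertible, the right ideal $\mathfrak a=\{y:xy=0\}$ is nonzero and proper. Then $\{g:g\mathfrak a=\mathfrak a\}$ is a proper parabolic subgroup, with unipotent radical $N=1+\{y\in\mathfrak a:y\mathfrak a=0\}$. The stabilizer of $\E^*x$ lies in this parabolic subgroup and contains $N(\F)$. If $\gamma$ has bottom row $x$, then $g\mapsto\Phi_s(\gamma g)$ is left $N(\A)$-invariant, because $N$ fixes $x$ and has determinant $1$. So the contribution of this orbit has a constant term of $F$ as an inner integral, and it vanishes.
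\end{proof}

Assume $P\ne0$, and define
\begin{equation}
J_v(\Phi,u,s)=\int_{T_v\backslash G_v}\Phi_s(\gamma_0g)\ell_v(\pi_v(g)u)\,dg,\qquad J_v^0=J_v/R_v.
\end{equation}
For $F=\otimes u_v$, $\Phi=\otimes\Phi_v$ and $\Re s$ large, the lemma gives
\begin{equation}\label{euler}
\I(E,F,s)=R(s)\prod_vJ_v^0(\Phi_v,u_v,s).
\end{equation}
Thus in the setting (\ref{basic}), $\prod_vJ^0_v$ is the product $\prod_{v\in S}\mathbb P_v^0$ of (\ref{hu}), up to a nonzero constant.

\section{Local calculation of test vectors}

In Sections 5--7, $\ell$ is a nonzero functional satisfying (\ref{ell}).

\begin{prop}\label{key}
For all $\phi\in\cS(\B)$ and $u\in\pi$,
$$J(\Phi^\phi,u,s)=\ell\big(\cZ(\phi,z)u\big).$$
Equivalently, the section $\Phi_s=\Phi^\phi_s/L^\E(\chi,z)$ satisfies $J^0(\Phi,u,s)=\ell(\cZ^0(\phi,z)u)$.
\end{prop}
\begin{proof}
For $g\in G$ and $t\in T$, the row vector $(0,t)\gamma_0g$ is the element $tg$ of $\B$. Also $|\det g|_\E=|\det g|^2$ and $|t|_\E=|\det t|$. By (\ref{godement}) and (\ref{ell}),
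$$\Phi_s^\phi(\gamma_0g)\ell(\pi(g)u)=\int_T\phi(tg)|\det tg|^z\ell(\sigma(tg)u)\,dt.$$
Now integrate over $T\backslash G$. By moderate growth, everything converges absolutely for $\Re z$ large.
\end{proof}

With Lemma \ref{lift}, this gives the meromorphic continuation of $J$ for every holomorphic section.

At almost all places $O_E^2$ is a maximal order of $\B$. If $\phi$ is its characteristic function, then $\Phi^\phi_s/L^\E(\chi,z)$ is the normalized spherical section $\Phi^0_s$. Theorem \ref{GJ}(iii) now recovers Hu's unramified calculation:
\begin{equation}\label{unram}
J^0(\Phi^0,u,s)=\langle u,\hat u^0\rangle.
\end{equation}
Here $\hat u^0$ is the spherical vector dual to the distinguished one.

\begin{prop}\label{test}
At any place, and for any $\hat w\in\hat\pi$, there is a holomorphic section $\Phi$ with $J^0(\Phi,u,s)=\langle u,\hat w\rangle$ for all $u\in\pi$.
\end{prop}
\begin{proof}
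At a finite place put $d=1$. At an archimedean place choose a $K_\E$-invariant positive definite real quadratic form on $\B$. It is right $K$-invariant. So it has the shape $\operatorname{tr}(x^*Hx)$ with $H$ positive definite if $\B$ is split, and it is a multiple of the norm otherwise. After scaling it equals $Q_0(dx)$ for some $d\in G$ with $|\det d|=1$. In both cases $\phi^d(x)=\phi(dx)$ is $K_\E$-finite for $\phi\in\cS^\flat$, and
$$\cZ^0(\phi^d,z)=\sigma(d)^{-1}\cZ^0(\phi,z).$$
Choose a $K$-finite $w$ with $\ell(\sigma(d)^{-1}w)=1$. By Lemma \ref{rankone}, $\sum_jc_j(z)\cZ^0(\phi_j,z)u=\langle u,\hat w\rangle w$ for some $c_j\in\cO$ and $\phi_j\in\cS^\flat$. By Proposition \ref{key}, the section $\Phi_s=L^\E(\chi,z)^{-1}\sum_jc_j(z)\Phi_s^{\phi_j^d}$ has the required property.
\end{proof}

At a finite place where $\B$ splits, one explicit choice covers every ramification of $\pi$, $\chi_1$, $\chi_2$ and $\E$. The Schwartz function is a variant of the one found by Humphries \cite{Hum}.

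\begin{prop}\label{newform}
Let $\B=M_2(\F)$ with $\F$ non-archimedean. Let $u^0$ be the newform of $\sigma$, of level $c$. Put
$$\Lambda_c=\{x\in M_2(O_F):(0,1)x\equiv(0,1)\bmod\varpi^c\},\qquad K_1(\varpi^c)=\Lambda_c\cap\GL_2(O_F).$$
For $g\in G$, let $u=\sigma(g)u^0$, and let $\phi$ be the characteristic function of $g\Lambda_cg^{-1}$ divided by $\operatorname{vol}K_1(\varpi^c)$. Then $\Phi_s=\Phi^\phi_s/L^\E(\chi,z)$ satisfies $J^0(\Phi,u,s)=\ell(u)$. This constant is nonzero for some $g$.
\end{prop}
\begin{proof}
It is enough to prove $\cZ^0(\phi,z)u=u$, and by conjugation we may take $g=1$. For $c=0$ this is Theorem \ref{GJ}(iii). Let $c>0$. The vector $\cZ(\phi,z)u^0$ is $K_1(\varpi^c)$-invariant, so it is a multiple of $u^0$. The set $\Lambda_c\cap G$ is the disjoint union of the cosets $\zxz{\varpi^j}{b}{0}{1}K_1(\varpi^c)$, with $j\ge0$ and $b\in O_F/\varpi^jO_F$. Apply the Whittaker functional, and let $W$ be the Whittaker function of $u^0$ with $W(1)=1$. The multiple is
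$$\sum_{j\ge0}q^{j(1-z)}W\zxz{\varpi^j}{0}{0}{1}=L(\sigma,z-1/2).$$
The last assertion holds because the translates of $u^0$ span $\sigma$.
\end{proof}

\begin{rem}
Suppose $\E$ is the diagonal algebra, $\chi_1$ and $\chi_2$ are unramified, $c>0$ and $g=1$. Write $\chi=(\xi_1,\xi_2)$. Then $\Phi^\phi_s$ is $L(\xi_1,z)$ times a standard section. For that standard section, $J^0$ is therefore a constant times $L(\xi_2,z)$. This explains the factor left over in cases 2 and 3 of \cite{Hu}.
\end{rem}

\section{Local calculation of the poles}

Fix $s_0$. Recall that $n$ and $p$ are the orders of the poles at $z_0$ of $L(\sigma,z-1/2)$ and $L^\E(\chi,z)$.

Let $\cM$ be the monoid of \emph{monomials} on $\F^*$. It is $\{1\}$ if $\F$ is non-archimedean, $\{x^a\}$ if $\F=\R$, and $\{x^a\bar x^b\}$ if $\F=\C$, with integers $a,b\geq0$. For a character $\theta$, the factor $L(\theta,w)$ has a pole at $w=0$ if and only if $\theta^{-1}\in\cM$, and the pole is simple. Write $\theta\preceq\theta'$ if $\theta'/\theta\in\cM$.

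When $\B=M_2(\F)$ we attach to $\sigma$ the following characters $\alpha_i$, counted with multiplicity.

\medskip
\begin{center}
\begin{tabular}{|l|c|}
\hline
$\sigma$&$\alpha_i$\\ \hline
irreducible principal series $\pi(\mu_1,\mu_2)$&$\mu_1|\cdot|^{1/2},\ \mu_2|\cdot|^{1/2}$\\ \hline
real discrete series of weight $l\ge2$, $w_\sigma=|\cdot|^{2t}$ on $\R_{>0}$&$|\cdot|^{t+l/2},\ \operatorname{sgn}|\cdot|^{t+l/2}$\\ \hline
special representation $\mathrm{St}\otimes\mu$&$\mu|\cdot|$\\ \hline
supercuspidal&none\\ \hline
\end{tabular}
\end{center}
\medskip

This list is complete, and $L(\sigma\otimes\theta,w)=\prod_iL(\alpha_i\theta,w-1/2)$ for every $\theta$ \cite{JL}. Thus
$$N(\theta)=\#\{i:\alpha_i\preceq\theta\}$$
is the order of the pole of $L(\sigma\otimes\theta^{-1},w)$ at $w=1/2$. With $\theta_0=|\cdot|^{1-z_0}$ we have $n=N(\theta_0)$. If $n>0$, there is a least character $\beta\preceq\theta_0$ with $N(\beta)=n$. Indeed, $\theta_0/\beta$ is the greatest common divisor of those $\theta_0/\alpha_i$ which are monomials.

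\begin{defn}\label{defe}
Put $e(s_0)=1$ if $n>0$ and one of the following holds:
\begin{enumerate}
\item[(i)] $\B$ is a division algebra;
\item[(ii)] $\E$ is split, $\chi=(\xi_1,\xi_2)$, and $\xi_j|\cdot|\preceq\beta$ for $j=1$ or $j=2$.
\end{enumerate}
Otherwise put $e(s_0)=0$.
\end{defn}

\begin{prop}\label{poles}
The least order at $s_0$ of $J(\Phi,u,s)$, over standard sections $\Phi$ and vectors $u$, is $e-n$. Equivalently, the least order of $J^0$ is $e-p$.
\end{prop}

Entire coefficients cannot lower the order, so the same holds for holomorphic sections. Proposition \ref{test} then shows that $e\le p$.

Let $-m$ be the least order at $z_0$ of $\ell(\cZ(\phi,z)u)$, over $\phi\in C_c^\infty(U)$ and all $u$. Clearly $m\le n$. Taking $\phi$ concentrated near $1\in G$ shows that $m\geq0$. By Lemma \ref{cont} the number $m$ is the same for smooth vectors, so it does not depend on $K$.

\begin{lem}\label{reduce}
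The least order of $J$ over standard sections is $-m$.
\end{lem}
\begin{proof}
For $f\in\mathcal V$, let $J_s(f,u)$ be the integral of the section that restricts to $f$ for all $s$. By Lemma \ref{lift} and Proposition \ref{key}, $J_s(f,u)=c(s)^{-1}\ell(\cZ(\phi_f,z)u)$. So its order is at least $-m$, and its Laurent coefficients are continuous in $f$. In particular the least order is already reached by a $K_\E$-finite $f$. Conversely, let $\phi\in C_c^\infty(U)$. Then $f_s=\Phi_s^\phi|_{K_\E}$ is entire, and $\ell(\cZ(\phi,z)u)=J_s(f_s,u)$. The order of this function is at least the least order of the $J_s(f,u)$.
\end{proof}

It remains to prove that $m=n-e$.

\subsection{Nonsplit places}

If $\B$ is a division algebra then $U=G$, so $m=0$. As $n\leq1$ in this case, $m=n-e$.

Let $\B=M_2(\F)$ and let $\E$ be a field, so that $U=\B\setminus\{0\}$. Consider the tempered distributions
\begin{equation}\label{dist}
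\mathcal D_u(\phi)=\ell(\cZ^0(\phi,z_0)u).
\end{equation}
By Lemma \ref{rankone} the map $u\mapsto\mathcal D_u$ is nonzero. It intertwines $\sigma\otimes|\det|^{z_0}$ with right translation. If $m<n$, every $\mathcal D_u$ is supported at $0$. But the distributions supported at $0$ form a union of finite-dimensional representations, while $\sigma$ is irreducible of infinite dimension. Hence $m=n$.

\subsection{Split places}

We identify $\B$ with $M_2(\F)$ so that $\E$ is the diagonal algebra, and we take the usual $K$. Then $U$ is the set of matrices with both rows nonzero, and $\chi(\operatorname{diag}(t_1,t_2))=\xi_1(t_1)\xi_2(t_2)$. Changing the identification by the Weyl element interchanges $\xi_1$ and $\xi_2$.

\begin{lem}\label{comb}
At least one of $N(\xi_1)$ and $N(\xi_2)$ is zero. If $n>0$ and $\xi_j|\cdot|\preceq\beta$, then $N(\xi_j)=0$.
\end{lem}
\begin{proof}
For all $i,k$ we have
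\begin{equation}\label{irr}
\alpha_i|\cdot|\not\preceq\alpha_k.
\end{equation}
For a principal series and $i\ne k$ this is the condition of irreducibility. In the other cases $|\alpha_i|=|\alpha_k|$.

Suppose both $N(\xi_j)>0$. Then $\alpha_i\alpha_k\preceq\xi_1\xi_2=w_\sigma$ for some $i,k$. For a special or discrete series representation, $|w_\sigma/\alpha_i\alpha_k|$ is a negative power of $|\cdot|$, which is impossible. For a principal series $w_\sigma=\alpha_1\alpha_2|\cdot|^{-1}$. So $i\ne k$ is impossible for the same reason, and $i=k$ contradicts (\ref{irr}).

Suppose $\xi_j|\cdot|\preceq\beta$ and $N(\xi_j)>0$. Then $\alpha_i|\cdot|\preceq\beta$ for some $i$, and by (\ref{irr}) $\beta$ is none of the $\alpha_k$. This forces $\F=\C$, with $\beta/\alpha_1$ and $\beta/\alpha_2$ coprime monomials different from $1$. But then neither is divisible by $|x|=x\bar x$, a contradiction.
\end{proof}

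We may therefore assume that $N(\xi_1)=0$, and also that $\xi_1|\cdot|\preceq\beta$ if $e=1$. Put
$$B_u(y)=\ell\left(\sigma\zxz{y}{1}{0}{1}u\right),\qquad
d(\theta)=\begin{cases}N(\theta)-1&\text{if }N(\theta)>0\text{ and }\xi_1|\cdot|\preceq\theta,\\ N(\theta)&\text{otherwise.}\end{cases}$$
Below, $d^*a=da/|a|$, the zero polynomial has degree $-1$, and $h_0\in C_c^\infty(\F)$ is a radial function equal to $1$ near $0$.

\begin{lem}\label{asym}
As $y\to0$ there is an asymptotic expansion
$$B_u(y)\sim\sum_{N(\theta)>0}\theta(y)\,b_{u,\theta}(\log|y|)$$
with polynomials $b_{u,\theta}$ satisfying $\max_u\deg b_{u,\theta}=d(\theta)-1$. At a finite place it is an equality near $0$.
\end{lem}
\begin{proof}
Let $W_u$ be the function attached to $u$ in the Kirillov model. The Mellin transforms $\int W_u(a)\theta^{-1}(a)|a|^wd^*a$ have greatest common divisor $L(\sigma\otimes\theta^{-1},w+1/2)$ \cite{JL}. At an archimedean place the quotients by this factor are entire and continuous on smooth vectors \cite{Ja09}. For $K$-finite $u$, the function $W_u$ and its derivatives decrease rapidly at infinity. By Mellin inversion it has an expansion at $0$,
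\begin{equation}\label{kir}
W_u(a)\sim\sum_{N(\theta)>0}\theta(a)\,c_{u,\theta}(\log|a|),\qquad\max_u\deg c_{u,\theta}=N(\theta)-1.
\end{equation}
This may be differentiated termwise, and it is an equality near $0$ at a finite place.

Since $N(\xi_1)=0$, the Mellin transform against $\xi_1^{-1}$ is holomorphic at $w=0$. Its value there is a nonzero functional satisfying (\ref{ell}). By multiplicity one we may take it to be $\ell$. As $\zxz{y}{1}{0}{1}=\zxz{y}{0}{0}{1}\zxz{1}{1/y}{0}{1}$, we get
\begin{equation}\label{fourier}
B_u(y)=\xi_1(y)\int W_u(a)\psi(a/y)\xi_1^{-1}(a)|a|^w\,d^*a\,\Big|_{w=0},
\end{equation}
in the sense of analytic continuation.

Subtract from $W_u$ the product of $h_0$ and a long partial sum of (\ref{kir}). The remainder times $\xi_1^{-1}|\cdot|^{-1}$ has as many integrable derivatives on $\F$ as we please, and at a finite place it lies in $C_c^\infty(\F)$. Its contribution to (\ref{fourier}) is thus $O(|y|^M)$ with $M$ as large as we please. At a finite place it is zero for small $y$.

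Now consider one term of (\ref{kir}), and put $\kappa=\theta/\xi_1$. By Tate's functional equation, the Fourier transform of the distribution $\kappa(a)|a|^wd^*a$ is given on $\F^*$ by
$$\Gamma(w)\kappa^{-1}(x)|x|^{-w},\qquad\Gamma(w)=\epsilon_\kappa(w)\frac{L(\kappa,w)}{L(\kappa^{-1},1-w)},$$
with $\epsilon_\kappa$ entire and nowhere zero. The Fourier transform of $(1-h_0(a))\kappa(a)|a|^wd^*a$ decreases rapidly as $x\to\infty$, locally uniformly in $w$, by integration by parts. At a finite place it has compact support, because the distribution is invariant under small translations. Since $c_{u,\theta}(\log|a|)=c_{u,\theta}(\partial_w)|a|^w|_{w=0}$, the term contributes $\theta(y)b_{u,\theta}(\log|y|)$ with
$$b_{u,\theta}(\log|y|)=c_{u,\theta}(\partial_w)\big(\Gamma(w)|y|^w\big)\big|_{w=0}.$$
The function $\Gamma$ has no pole at $0$, since $\theta\preceq\xi_1$ would give $N(\xi_1)\geq N(\theta)>0$. It vanishes at $0$ exactly when $\xi_1|\cdot|\preceq\theta$, and the zero is then simple. In that case the degree of a nonzero $c_{u,\theta}$ drops by exactly one. Otherwise the degree is preserved.
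\end{proof}

\begin{lem}\label{max}
We have $m=\max_{\theta\preceq\theta_0}d(\theta)$.
\end{lem}
\begin{proof}
The map
$$T\times\F\times K\to U,\qquad(t,y,k)\mapsto t\zxz{y}{1}{0}{1}k$$
is a submersion. Indeed, $t_1$ and $y$ move the first row freely while fixing the second, and $t_2$ and $k$ move the second row freely. Its image contains every singular matrix in $U$. So the measures $\phi(x)dx$ with $\phi\in C_c^\infty(U)$ are the sums of two kinds of terms. The first kind are supported in $G$ and give entire zeta integrals. The second kind are push-forwards of smooth compactly supported measures $\tilde\phi\,dt\,dy\,dk$. Since $dg=|\det x|^{-2}dx$, these give
$$\ell(\cZ(\phi,z)u)=\iiint\tilde\phi(t,y,k)\chi(t)|\det t|^{z-2}B_{\sigma(k)u}(y)|y|^{z-1}\,dt\,d^*y\,dk.$$
As $u$ is $K$-finite, this is a finite sum of integrals
\begin{equation}\label{mellin}
\int h(y)B_{u'}(y)|y|^{z-1}\,d^*y,
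\end{equation}
where $h\in C_c^\infty(\F)$ depends holomorphically on $z$. Conversely, for any fixed $h$ and $u'$, a product function $\tilde\phi$ gives (\ref{mellin}) times an entire factor that is nonzero at $z_0$.

Expand $h$ at $0$ in monomials $\nu$, and expand $B_{u'}$ by Lemma \ref{asym}. A term $\nu\theta(y)\log^k|y|$ produces a pole at $z_0$ if and only if $\nu\theta=\theta_0$, and the order is then $k+1$. This bounds $m$ by the stated maximum. The choice $h=h_0\,\theta_0/\theta$ isolates a given $\theta\preceq\theta_0$, so the bound is attained.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{poles}]
If $n=0$ then $m=0$. Let $n>0$. If $e=0$, then $d(\beta)=n$ and so $m=n$. If $e=1$, every $\theta\preceq\theta_0$ with $N(\theta)=n$ satisfies $\xi_1|\cdot|\preceq\beta\preceq\theta$, so $d(\theta)=n-1$. The other $\theta\preceq\theta_0$ have $d(\theta)\le N(\theta)\le n-1$. Hence $m=n-1$.
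\end{proof}

\begin{cor}\label{finite}
At a finite place $e=\min(n,p)$. So $m$ is the order of the pole of $R_v$ at $s_0$.
\end{cor}
\begin{proof}
For a division algebra, $e=n$ and $e\le p$. For split $\E$, Definition \ref{defe} says that $e=1$ exactly when $n,p>0$. The case $n=p=2$ cannot occur, since $\alpha_1\alpha_2=\xi_1\xi_2|\cdot|$.

Let $\E$ be a field and $\B=M_2(\F)$, and suppose $n,p>0$. Then $\sigma\otimes|\det|^{z_0}$ has trivial central character and has $|\cdot|$ among its $\alpha_i$, so it is $\mathrm{St}$. Moreover $\ell$ is $T$-invariant on it. But $\mathrm{St}|_T=C^\infty(T/\F^*)/\C$ has no invariant functional. So $\min(n,p)=0=e$.
\end{proof}

\section{Standard sections and the generic subrepresentation}

\subsection{All local integrals at a finite place}

Here we work in the setting (\ref{basic}), with $K=\GL_2(O_F)\subset K_\E$. Let $X=q^{-z}$, and let $Q$ and $\delta$ be as in (\ref{set}), with $Q(0)=1$.

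\begin{prop}\label{flat}
The functions $J(\Phi,u,s)$, with $\Phi$ a standard section and $u\in\pi$, form exactly the set $X^{-\delta}Q^{-1}\C[X]$. In particular $J^0(\Phi,u,s)=1$ for some standard $\Phi$ and some $u$.
\end{prop}
\begin{proof}
Let $\mathcal J$ be the set of these functions and let $V$ be its linear span. By Lemma \ref{lift} and Proposition \ref{key}, $\mathcal J$ consists of the series
$$\ell(\cZ(\phi,z)u)=\sum_jX^j\int_{v(\det g)=j}\phi(g)\ell(\sigma(g)u)\,dg,\qquad\operatorname{supp}\phi\subset U_0.$$
If $g$ corresponds to $(x_1,x_2)\in O_E^2$, its columns are the coordinates of $x_1$ and $x_2$ in the basis $\sqrt D,1$. So $v(\det g)\ge-\delta$ on $U_0\cap G$, and $V\subset X^{-\delta}\C[[X]]$. Write $O_E=O_F+O_F\omega$. For $j\geq-\delta$ the element $g_j=(\varpi^{j+\delta}\omega,1)$ of $U_0$ has $v(\det g_j)=j$.

\emph{Step 1: $\mathcal J\supset X^{-\delta}\C[X]$.} Given $M$, choose $u$ with $\ell(\sigma(g_j)u)\ne0$ for all $j\le M$. Then take for $\phi$ a suitable combination of the characteristic functions of small neighborhoods of the $g_j$.

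\emph{Step 2: $V'=V+\C[X^{\pm1}]$ is stable under $X^{\pm1}$.} Fix a sign. By a partition of unity we may assume that $\phi$ is supported close to one point $x\in U_0$. If $x\in G$, the integral is a Laurent polynomial. If $x$ has rank one, there is $g\in G$ with $xg=x$ and $v(\det g)=\mp1$. Then $\phi'(y)=\phi(yg)$ is still supported in $U_0$, and
$$\ell(\cZ(\phi',z)\sigma(g)u)=X^{\pm1}\ell(\cZ(\phi,z)u).$$

\emph{Step 3: $V=X^{-\delta}Q^{-1}\C[X]$.} By Step 2 and Theorem \ref{GJ}(i), $V'$ is a fractional ideal of $\C[X^{\pm1}]$. By Lemma \ref{reduce} and Corollary \ref{finite} it is $Q^{-1}\C[X^{\pm1}]$. Step 1 gives $V=V'\cap X^{-\delta}\C[[X]]$, and the claim follows.

\emph{Step 4: $\mathcal J=V$.} If $Q=1$ this is Step 1. Otherwise $\pi$ embeds in a principal series, so as a $K$-module it embeds in $C^\infty(K)$. Each finite-dimensional $K$-submodule of $\pi$ is then a direct summand of the group algebra of a finite quotient of $K$, and is therefore cyclic. Given a sum $\sum_iJ(\Phi_i,u_i,s)$, we can thus write $u_i=\sum_jc_{ij}\pi(k_j)u$ with a single $u$ and with $k_j\in K$. The sum equals $J(\Phi,u,s)$ for the standard section $\Phi(h)=\sum_{i,j}c_{ij}\Phi_i(hk_j^{-1})$.
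\end{proof}

\begin{rem}
The last assertion of the proposition can fail at an archimedean place. Take $\F=\R$, $\E$ split, $\chi_1=\chi_2=1$, and $\pi$ a discrete series of even weight $l$. Then $R_v=\Gamma_\C(z-1+l/2)/\Gamma_\R(z)^2$ grows like $|\operatorname{Im}z|^{(l-1)/2}$ on vertical lines. The integral of a standard section is bounded on the vertical lines where it converges absolutely. So holomorphic sections are needed in Proposition \ref{test}.
\end{rem}

\subsection{The generic subrepresentation}

We return to an arbitrary place and an arbitrary $\B$, and we assume $p=0$ at $s_0$. Over a field factor $\E_w$ of $\E$, the induced representation at $s_0$ is then irreducible unless $\chi_w|\cdot|^{z_0-2}$ is a monomial \cite{JL}. In that case its only irreducible subrepresentation is infinite-dimensional. It is the annihilator of the functions
\begin{equation}\label{poly}
h\mapsto\chi_1(\det h)^{-1}|\det h|^{1/2-s_0}Y((0,1)h)
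\end{equation}
in the dual induced representation, where $Y$ is a polynomial on $\E_w^2$ with $Y(tx)=\chi_w(t)|t|^{z_0-2}Y(x)$. At a finite place $Y$ is a constant. Let $\Sigma$ be the tensor product over $w$ of the irreducible subrepresentations.

Replacing $(\chi_1(t),\chi_2(t))$ by $(\chi_2(\bar t),\chi_1(\bar t))$ preserves $\Omega$ and $\ell$, and changes $\sigma$ into $\sigma'$. Let $e'$ be the function of Definition \ref{defe} for these new characters.

\begin{prop}\label{sub}
Assume $p=0$. Then $J^0(\Phi,u,s_0)$ is a nonzero bilinear form in $\Phi_{s_0}$ and $u$. It vanishes on $\Sigma\times\pi$ if and only if $e'(-s_0)=1$.
\end{prop}
\begin{proof}
The first assertion follows from Proposition \ref{poles}. By the proof of Lemma \ref{reduce}, the form extends continuously to $\mathcal V$. By Proposition \ref{key}, its value at $(\Phi^\phi_{s_0},u)$ is $L^\E(\chi,z_0)\mathcal D_u(\phi)$, with $\mathcal D_u$ defined by (\ref{dist}).

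Let $\cS_0=\{\phi:\hat\phi\in C_c^\infty(U)\}$, and let $\Sigma_0=\{\Phi^\phi_{s_0}:\phi\in\cS_0\}$. We claim that $\Sigma_0$ is dense in the smooth vectors of $\Sigma$. By irreducibility it is enough to check three things.

First, $\Sigma_0$ is stable under $\GL_2(\E)$. For the pairing $\operatorname{tr}(x\bar y)$, the adjoint of left multiplication by $t\in\E$ is left multiplication by $\bar t$. So the adjoint of an element of $\GL_2(\E)$ lies in $\GL_2(\E)$ and preserves $U$. Hence $\cS_0$ is stable.

Second, $\Sigma_0$ is annihilated by the functions (\ref{poly}). The orthogonal complement of $\E_w^2\subset\B$ is $0$ or one of the two factors of $\E^2$, so it does not meet $U$. Hence $\int_{\E_w^2}\phi(x+x')Y(x)\,dx=0$ for all $\phi\in\cS_0$, all $x'\in\B$ and all polynomials $Y$. In polar coordinates this says that $\Phi^\phi_{s_0}$ pairs to zero with (\ref{poly}).

Third, $\Sigma_0\neq0$. The distribution $\phi\mapsto\Phi^\phi_{s_0}(1)$ is nonzero and depends only on the restriction of $\phi$ to $\E\cdot(0,1)$. Its Fourier transform is therefore invariant under translation by the orthogonal complement, which is $\E y$ for some $y\in U$. Every coset of $\E y$ meets $U$, so the Fourier transform does not vanish on $U$.

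By the claim, the form vanishes on $\Sigma\times\pi$ if and only if all $\mathcal D_u$ vanish on $\cS_0$. By Theorem \ref{GJ}(ii), this means that $\ell(\cZ^0_{\sigma'}(\phi',2-z_0)u)=0$ for all $\phi'\in C_c^\infty(U)$ and all $u$. Since $2-z_0=2(-s_0)+1$, this is the condition $m<n$ for the new characters at $-s_0$. By Section 6 it is equivalent to $e'(-s_0)=1$.
\end{proof}

\begin{example}
Let $\F=\R$ and let $\E$ be split. Let $\Sigma$ be a product of discrete series of weights $k_1\ge k_2\ge2$, and let $\pi$ be a discrete series of weight $l\ge2$. After twisting we may assume $z_0=2$ and $\xi_j=x^{k_j-2}$. The new data at $-s_0$ have $\theta_0=|x|$, characters $x^{2-k_j}$ in place of the $\xi_j$, and
$$\{\alpha_i\}=\{|x|x^r,\ |x|x^r\operatorname{sgn}x\},\qquad r=1+(l-k_1-k_2)/2\in\mathbb Z.$$
There is a pole exactly when $r\le0$, and then $\beta=|x|x^r$. Condition (ii) of Definition \ref{defe} reads $2-k_1\le r$, which always holds. So the form is nonzero on $\Sigma\times\pi$ exactly when $l\ge k_1+k_2$.
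\end{example}

\section{Conclusion}

We return to the global notation of the introduction.

\begin{theo}\label{main}
Let $\F$, $\E$, $\B$, $\pi$, $\chi_1$ and $\chi_2$ be as in the introduction, with arbitrary ramification and arbitrary archimedean components.
\begin{enumerate}
\item[(1)] $\I(E,F,s)$ vanishes identically for all $F$ and $\Phi$ if and only if $L(\Pi\otimes\Omega,1/2)=0$ or $\Hom_{T_v}(\pi_v\otimes\Omega_v,\C)=0$ for some $v$.
\end{enumerate}
Suppose that this is not the case.
\begin{enumerate}
\item[(2)] For every $\lambda\in\hat\pi$ there is a holomorphic section such that, for all $F\in\pi$,
$$\I(E,F,s)=\frac{L(\pi\otimes\chi_1|_{\A^*},2s+1/2)}{L^\E(\chi,2s+1)}\,\lambda(F).$$
\item[(3)] Formula (\ref{order}) holds at every $s_0\in\C$, with $e_v=e_v(s_0)$ from Definition \ref{defe}. If the sum is infinite, poles of arbitrarily large order occur.
\item[(4)] Assume $p_v=0$ at $s_0$ for all $v$, and let $S$ be a finite set of places. The order $\ord_{s_0}R$ is attained by some $F$ and some $\Phi=\otimes\Phi_v$ with $\Phi_{s_0,v}\in\Sigma_v$ for all $v\in S$ if and only if $e'_v(-s_0)=0$ for all $v\in S$.
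\item[(5)] In the setting (\ref{basic}), the local integrals $J_v$ of standard sections at a finite place form exactly the set (\ref{set}).
\end{enumerate}
\end{theo}
\begin{proof}
By Theorem \ref{wald}, the condition in (1) means that $P=0$. In that case $\I=0$ by Lemma \ref{unfold}. Assume $P\neq0$. By (\ref{unram}) almost all factors in (\ref{euler}) are $1$, so (\ref{euler}) holds for all $s$ by continuation.

For (2) we may assume $\lambda=\otimes\hat w_v$. Take the spherical section at the places where (\ref{unram}) applies and $\hat w_v=\hat u_v^0$. At the finitely many other places use Proposition \ref{test}. Then (\ref{euler}) gives (2), which also completes the proof of (1).

For pure tensors, Proposition \ref{poles} shows that $J_v^0$ has order at least $e_v-p_v$, a number which is at most $0$. These bounds can be attained simultaneously at any finite set of places. Sums with entire coefficients cannot lower the order. This proves (3).

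Under the assumption of (4), every $J_v^0$ is holomorphic at $s_0$. So $\I/R$ can be nonzero at $s_0$ exactly when each $J_v^0$ can, and Proposition \ref{sub} decides this. Finally, (5) is Proposition \ref{flat}.
\end{proof}

\begin{cor}\label{jacquet}
Let $\pi_0$ be a cuspidal representation of $\GL_2(\A)$ with $w_{\pi_0}\cdot(\chi_1\chi_2)|_{\A^*}=1$. Suppose that $\chi$ is unitary and $\Re s_0\ge0$. Then
$$L(\Pi\otimes\Omega,1/2)\,\frac{L(\pi_0\otimes\chi_1|_{\A^*},2s_0+1/2)}{L^\E(\chi,2s_0+1)}\neq0$$
if and only if there are a quaternion algebra $\B\supset\E$, a form $F$ in the transfer of $\pi_0$ to $\B^*$, and a standard section, such that $\I(E,F,s_0)\neq0$. The algebra $\B$ is then unique.
\end{cor}
\begin{proof}
All $p_v$ are zero. Also $L^\E(\chi,z)$ has no zero with $\Re z\ge1$, so $R$ is holomorphic at $s_0$. Now combine parts (1) and (3) of Theorem \ref{main} with Theorem \ref{wald}(iii).
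\end{proof}

\appendix
\section{Subfields of higher index}

The exact formula does not depend on multiplicity one, and it extends to every degree. Let $\B$ be a central simple $\F$-algebra of degree $n\geq2$, for example $M_n(\F)$, and let $\E\subset\B$ be an \'etale subalgebra of degree $n$. An identification $\B=\E^n$ embeds $G=\B^*$ in $\GL_n(\E)$. Let $\pi$ be a cuspidal representation of $G(\A)$. Put $\Omega(t)=\chi_1(N_{\E/\F}t)\chi(t)^{-1}$, assume $w_\pi\cdot\Omega|_{\A^*}=1$, and define $P$ and $\sigma$ as before. Let $\cZ_v^0=\cZ_v/L(\sigma_v,z-\frac{n-1}2)$. For $\phi=\otimes\phi_v$ with $\phi_v\in\cS_v^\flat$, put
$$\Phi^\phi_z(h)=\chi_1(\det h)|\det h|_\E^{z/n}\int_{\A_\E^*}\phi((0,\dots,0,t)h)\chi(t)|t|_\E^z\,dt.$$
Let $E^\phi(h,z)$ be the associated Eisenstein series for the parabolic subgroup of type $(n-1,1)$.

\begin{prop}
For $F\in\pi$,
$$\int\limits_{Z(\A)G(\F)\backslash G(\A)}F(g)E^\phi(g,z)\,dg=L\left(\sigma,z-\tfrac{n-1}2\right)P\left(\otimes_v\cZ_v^0(\phi_v,z)\,F\right).$$
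If $P\ne0$ and $\lambda\in\hat\pi$, some finite combination of the $E^\phi$ with entire coefficients has integral $L(\sigma,z-\frac{n-1}2)\lambda(F)$ for all $F$.
\end{prop}
\begin{proof}
Choose $\gamma_0\in\mathrm{SL}_n(\E)$ with bottom row $1$. Then (\ref{equi}) holds, and the proof of Lemma \ref{unfold} applies without change. The computation in Proposition \ref{key}, done adelically, turns the unfolded integral into
$$\int_{G(\A)}\phi(g)|\det g|^zP(\sigma(g)F)\,dg.$$
Since $\phi$ is left $K$-finite, we may replace $P$ by its projection to finitely many $K$-types, which lies in $\hat\pi$. The result is a global Godement--Jacquet integral, and its Euler product is the stated formula. Parts (i) and (iii) of Theorem \ref{GJ} hold in degree $n$ \cite{GJ,Ja79}, and hence so does Lemma \ref{rankone}. Choose a pure tensor $F_0$ with $P(F_0)=1$. Applying the lemma at finitely many places realizes the operator $F\mapsto\lambda(F)F_0$, which gives the second assertion.
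\end{proof}

Thus in every degree the integral vanishes identically exactly when the toric period does. For $n\ge3$ we do not have a criterion for the vanishing of that period.

\end{document}
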